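\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The maximum volume of the convex hull of a polyform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join $n$ cells of a lattice tiling face to face and take the convex hull. Its largest volume was
known for cubes in every dimension and for hexagons in the plane. We determine the leading term for
all five types of parallelohedra in three dimensions. For rhombic dodecahedra it is $n^3/81$, and no
path reaches it, so the extremal shapes must branch. For truncated octahedra it is
$(1+\sqrt2)n^3/162$. We also prove two theorems in every dimension. First, the exact maximum is
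always attained by a tree with at most one straight run in each direction. Second, every connected
graph gives a system of directions for which the largest hull of the cell centres is found exactly,
by counting weighted spanning trees. The same results solve Dido's problem for connected systems of
segments in the corresponding normed spaces.
\end{abstract}

\maketitle

\section{Introduction}

Glue $n$ equal bricks face to face into one piece, and wrap the piece tightly in foil. How much
space can the foil hold? For cubes the answer is simple: three perpendicular rods of nearly equal
length. Cubes are special, however, because there are only as many directions to build in as there
are dimensions. A rhombic dodecahedron offers six directions and a truncated octahedron offers seven.
One must then decide which directions to use, in what order, and whether to branch. We answer these
questions for every convex solid that tiles space face to face by translations.

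Bezdek, Bra\ss{} and Harborth~\cite{BBH} solved the problem for squares, and Kurz~\cite{Kurz} solved
it for cubes in all dimensions. Gaur~\cite{Gaur} recently solved it for regular hexagons, where the
extremal shape is a path with three runs. Kurz's survey~\cite{Survey} also treats triangles and other
regular polygons. We know of no earlier result for the other solids. Behind these questions lies
Dido's problem in space, which asks for the largest convex hull of a curve or connected set of given
length. For the Euclidean norm the expected answer is a helix, but this is proved only for convex
curves~\cite{Egervary,Nudelman}, and the general case is open~\cite{Zalgaller,Tilli,Survey}. We do
not settle the Euclidean case. Our results are sharp for the polyhedral norms that belong to the
tilings.

A \emph{parallelohedron} is a convex polytope that tiles space face to face by translations. In
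$\R^3$ there are five combinatorial types. A \emph{polyform} is a finite set of cells of such a
tiling that is connected through common faces.

\begin{theorem}\label{thm:main}
Let $H\subset\R^3$ be a parallelohedron of volume one. The largest volume of the convex hull of a
polyform with $n$ cells is $cn^3+O(n^2)$, where $c$ is given in Table~\ref{tab:main}. For every $n$,
the hull of the cell centres has volume at most $c(n-1)^3$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llc}
\toprule
cell & steps added to those above & $c$\\
\midrule
parallelepiped & $u_1,\ u_2,\ u_3$ & $1/162$\\
hexagonal prism & $u_1+u_2$ & $2/243$\\
rhombic or elongated dodecahedron & $u_2+u_3,\ u_1+u_2+u_3$ & $1/81$\\
truncated octahedron & $u_1+u_3$ & $(1+\sqrt2)/162$\\
\bottomrule
\end{tabular}
\caption{The steps from a cell to its neighbours, up to sign, in a suitable lattice basis
$u_1,u_2,u_3$.}\label{tab:main}
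\end{table}

The middle column is classical. Every parallelohedron in $\R^3$ is an affine image of the Voronoi
cell of a lattice~\cite{Delone}, and the facet vectors of these cells are described in~\cite{CS}.

Two general theorems lead to this result. Fix \emph{steps} $v_1,\dots,v_m\in\Z^d$ that span $\R^d$.
An \emph{animal} is a finite subset of $\Z^d$ that is connected by the steps $\pm v_e$. For a
nonempty compact convex set $H$, let $M_H(n)$ be the largest value of $\vol(\conv S+H)$ over animals
$S$ with $n$ points. If $H$ is the cell of a tiling with these steps, then $\conv S+H$ is the hull of
the polyform $S+H$.

A \emph{skeleton} is a tree $T$ with $m$ oriented edges labelled $1,\dots,m$. Given lengths
$t\in\R^m_{\ge0}$, place its vertices in $\R^d$ so that edge $e$ becomes the vector $t_ev_e$. Let
$P_T(t)$ be their convex hull, and put $|t|=\sum t_e$. There are finitely many skeletons. Define
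\[
c=\max_T\max_{|t|=1}\vol P_T(t).
\]

\begin{theorem}\label{thm:runs}
For all steps, all $H$ and all $n\ge1$,
\[
M_H(n)=\max\{\vol(P_T(t)+H):\ T\text{ a skeleton},\ t\in\Z^m_{\ge0},\ |t|=n-1\}.
\]
In particular $M_H(n)=cn^d+O(n^{d-1})$. Moreover, measure length in the norm with unit ball
$\conv\{\pm v_e\}$. Then the hull of a connected finite union of segments of total length $L$ has
volume at most $cL^d$, and this is sharp.
\end{theorem}

The next theorem evaluates $c$ for an infinite family of step systems. Let $\Gamma$ be a connected
graph with $N$ vertices and $m$ oriented edges. Loops and multiple edges are allowed. Put $d=m-N+1$.
Choose a spanning tree, and let $v_e\in\Z^d$ record the signed occurrences of the edge $e$ in the $d$
fundamental cycles. We call these vectors the \emph{steps of $\Gamma$}. The Kirchhoff polynomial is
\[
\Psi_\Gamma(t)=\sum_{F}\ \prod_{e\notin F}t_e,
\]
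where $F$ runs over the spanning trees. An \emph{unfolding} of $\Gamma$ is a skeleton from which
$\Gamma$ arises by identifying vertices. To obtain one, keep a spanning tree and give every other
edge a new end vertex.

\begin{theorem}\label{thm:graph}
Every unfolding $T$ of $\Gamma$ satisfies $d!\vol P_T(t)=\Psi_\Gamma(t)$ for all $t\ge0$, and no
skeleton gives a larger volume. Hence for the steps of $\Gamma$ and every $n\ge1$,
\[
M_{\{0\}}(n)=\frac1{d!}\max\{\Psi_\Gamma(t):\ t\in\Z^m_{\ge0},\ |t|=n-1\}.
\]
If $\Gamma$ is edge-transitive and has $\tau$ spanning trees, then $c=\tau/(d!\,m^d)$.
\end{theorem}

One vertex with $d$ loops gives the cubes, and three parallel edges give the hexagons. The graph
$K_4$ gives the dodecahedra, and Figure~\ref{fig:tripod} shows one of its unfoldings. For squares,
hexagons and cubes the maximum is attained by a path. For dodecahedra it is not.

\begin{theorem}\label{thm:branch}
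For the steps of the rhombic dodecahedron there is a constant $c'<\frac1{81}$ such that every curve
of length $L$, in the norm of Theorem~\ref{thm:runs}, has a convex hull of volume at most $c'L^3$.
\end{theorem}

The unit ball of this norm is a cuboctahedron. So in a normed space of dimension three, Dido's
problem for connected sets need not be solved by a curve.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \r in {0,120,240}{
\begin{scope}[rotate=\r]
\draw[gray,dashed] (1.732,0) -- (-0.866,1.5);
\draw[gray] (2.598,0.5) -- (-1.732,2);
\draw[very thick] (0,0) -- (1.732,0) -- (2.598,0.5);
\fill (1.732,0) circle (2pt);
\fill (2.598,0.5) circle (2pt);
\end{scope}}
\fill (0,0) circle (2pt);
\end{tikzpicture}
\caption{An extremal skeleton for rhombic dodecahedra, seen along its axis. In the usual coordinates
of the face-centred cubic lattice, one leg runs along $(1,-1,0)$ and then along $(1,0,1)$. The other
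legs arise by cyclic shifts of the coordinates.}\label{fig:tripod}
\end{figure}

In Section~\ref{sec:runs} we prove Theorem~\ref{thm:runs} with the convexity principle of Rogers and
Shephard~\cite{RS}. In Section~\ref{sec:zon} we compare the hull with a zonotope and study the
difference, which we call the loss. Section~\ref{sec:graph} shows by a maximum principle that
unfoldings have no loss. Section~\ref{sec:dodeca} treats the prisms and dodecahedra.
Section~\ref{sec:kelvin} treats the truncated octahedron, where the zonotope bound alone does not
give the answer. We end with open problems.

\section{One run in each direction}\label{sec:runs}

\begin{lemma}[{Rogers and Shephard~\cite{RS}}]\label{lem:convex}
Consider a tree with a vector on each oriented edge, and let $P$ be the hull of its vertices. Suppose
that some edges carry vectors $\lambda_1v,\dots,\lambda_kv$ and that all other vectors are fixed.
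Then $\vol(P+H)$ is a convex function of $\lambda$.
\end{lemma}

\begin{proof}
Keep one vertex at the origin. Every other vertex moves parallel to $v$, by an affine function of
$\lambda$. So does every point formed from a fixed convex combination of the vertices and a fixed
point of $H$. Hence the projection of $P+H$ along $v$ does not change. Over each point of this
projection, the top of $P+H$ is a supremum of affine functions of $\lambda$, and the bottom is an
infimum. The difference is convex, and we integrate it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Take a spanning tree of an animal with $n$ points. Assign each edge to a step $v_e$ and orient it
accordingly. Suppose that $k\ge1$ edges are assigned to $v_1$. Let their lengths vary in the simplex
$\lambda_i\ge0$, $\sum\lambda_i=k$. By Lemma~\ref{lem:convex} the volume is largest at a vertex of
this simplex. There one edge has length $k$, and the others can be contracted. We repeat this for
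each step and attach an edge of length zero for each unused step. The result is a skeleton with
integer lengths of sum $n-1$, and the volume has not decreased.

Conversely, the unit steps along such a skeleton visit an animal with at most $n$ points. Adding
points does not decrease the hull. This proves the formula. The diameter of $P_T(t)$ is $O(n)$, so
adding $H$ or rounding the lengths changes the volume by $O(n^{d-1})$.

A connected finite union of segments can be subdivided into a finite graph, and we take a spanning
tree of it. Each edge vector can be written as $\sum\lambda_ev_e$ with $\sum|\lambda_e|$ equal to its
norm. We replace the edge by the corresponding polygonal path and merge parallel edges as before.
This gives a skeleton with $|t|\le L$ and a hull that is at least as large. An optimal skeleton shows
that $c$ is sharp.
\end{proof}

\begin{remark}\label{rem:path}
The reduction turns a path into a path, if we attach the edges of length zero at an end. It also
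gives a short proof of Kurz's theorem~\cite{Kurz}. For unit cubes, each projection of $P_T(t)$ to a
coordinate subspace is a simplex, so
\[
\vol(P_T(t)+[0,1]^d)=\sum_{I\subset\{1,\dots,d\}}\frac1{|I|!}\prod_{e\in I}t_e .
\]
This is largest when the $t_e$ differ by at most one.
\end{remark}

\section{Zonotope estimates}\label{sec:zon}

Put $V_T(t)=d!\vol P_T(t)$ and
\[
Z(t)=\sum_{|I|=d}|\det(v_e:e\in I)|\prod_{e\in I}t_e .
\]
The polynomial $Z$ is the volume of the zonotope $\sum_e[0,t_ev_e]$. Its derivative
$Z_e=\partial Z/\partial t_e$ is $|v_e|$ times the volume of the projection of this zonotope along
$v_e$. By the Brunn--Minkowski inequality, $Z^{1/d}$ and $Z_e^{1/(d-1)}$ are concave on
$\R^m_{\ge0}$ (see~\cite{Schneider}). So $Z$ has a maximiser on $|t|=1$ that is invariant under all
its symmetries.

The next two lemmas extend the cell-by-cell estimates of Kurz~\cite{Kurz} and Gaur~\cite{Gaur}, and
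we do not claim them as new. Related bounds appear in~\cite{Tilli}, and equality in
Lemma~\ref{lem:zon} is known for convex curves~\cite{ALM}.

\begin{lemma}\label{lem:leaf}
Let $K\subset\R^d$ be a polytope, let $y\in K$ and let $v\ne0$. Then
\[
\vol\conv(K\cup\{y+v\})\le\vol K+\frac{|v|}{d}\vol_{d-1}(K|v^\perp).
\]
Equality holds if $K$ lies in a hyperplane. It also holds if $y$ lies in every facet whose outer
normal has positive scalar product with $v$.
\end{lemma}

\begin{proof}
If $K$ lies in a hyperplane, this is the volume of a pyramid. Otherwise the new part of the hull
consists of pyramids over the facets visible from $y+v$. The pyramid over a facet $F$ with outer unit
normal $u$ has height at most $\langle u,v\rangle$, with equality if $y\in F$. Finally,
$\sum_F\max(\langle u,v\rangle,0)\vol_{d-1}F=|v|\vol_{d-1}(K|v^\perp)$.
\end{proof}

\begin{lemma}\label{lem:zon}
For arbitrary vectors $v_e$ and every skeleton, $V_T(t)\le Z(t)$.
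\end{lemma}

\begin{proof}
We use induction on $d$ and $m$. The cases $d=1$ and $m=0$ are clear. Remove a leaf edge $f$, and
apply Lemma~\ref{lem:leaf} to the hull $K$ of the rest. By induction, $d!\vol K$ is at most the sum of
the terms of $Z$ without $t_f$. By induction in $v_f^\perp$, the second term contributes at most
$t_fZ_f$.
\end{proof}

We call $\Lambda_T=Z-V_T\ge0$ the \emph{loss}.

\begin{lemma}\label{lem:mono}
Fix all lengths except $t_e$. If $\Lambda_T\ge\sigma t_e$ for all $t_e\ge0$, then
$\Lambda_T-\sigma t_e$ is nondecreasing in $t_e$. In particular the loss is nondecreasing in every
length.
\end{lemma}

\begin{proof}
The function $Z$ is affine in $t_e$, and $V_T$ is convex in $t_e$ by Lemma~\ref{lem:convex}. A
nonnegative concave function on $[0,\infty)$ is nondecreasing.
\end{proof}

So we can bound the loss from below by looking at a few edges. Let $d=3$, and let $Q$ be a set of four
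edges whose steps span $\R^3$. Cramer's rule gives a relation $\sum_{e\in Q}r_ev_e=0$ in which
$|r_e|$ is the absolute determinant of the other three steps. Contract all edges outside $Q$. Through
each $e\in Q$ send the \emph{flow}
\[
\phi_e=|r_e|\prod_{f\in Q\setminus\{e\}}t_f,
\]
along the orientation if $r_e>0$ and against it if $r_e<0$. Two edges with nonzero coefficients
\emph{clash in $Q$} if they share a vertex of the contracted tree, and one flow enters this vertex
while the other leaves it.

\begin{lemma}\label{lem:clash}
If $f$ and $g$ clash in $Q$, then $\Lambda_T(t)\ge\min(\phi_f,\phi_g)$. More precisely, if
$e\in Q\setminus\{f,g\}$ and $t'$ is obtained from $t$ by setting $t_e=0$, then
\[
\Lambda_T(t)\ge\Lambda_T(t')+\min(\phi_f,\phi_g).
\]
\end{lemma}

\begin{proof}
For the first claim we may set all lengths outside $Q$ to zero, by Lemma~\ref{lem:mono}. By
continuity we may assume that the four lengths and the four $r_e$ are nonzero. For each of the five
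vertices $x$, let $i_x$ be the inflow and $o_x$ the outflow. The relation among the steps says that
the numbers $i_x-o_x$ are the coefficients of an affine dependence among the five points. Hence
$|i_x-o_x|$ is proportional to six times the volume of the tetrahedron that omits $x$. Looking at a
leaf shows that the factor is one. The five tetrahedra cover the hull exactly twice, so
$V_T=\frac12\sum_x|i_x-o_x|$. Also $Z=\sum_e\phi_e=\frac12\sum_x(i_x+o_x)$. Therefore
\[
\Lambda_T=\sum_x\min(i_x,o_x)\ge\min(\phi_f,\phi_g).
\]
Both $\phi_f$ and $\phi_g$ are proportional to $t_e$, so the second claim follows from
Lemma~\ref{lem:mono}.
\end{proof}

If all $r_e$ are nonzero and there is no clash in $Q$, then the flows alternate in direction along
every path of the contracted tree. This gives the following \emph{parity rule}. Let two edges $f$ and
$g$ lie in two such quadruples. Count in each quadruple the edges that lie between $f$ and $g$. The
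two counts have the same parity exactly when $r_fr_g$ has the same sign in both quadruples.

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

We use the following standard facts about the steps of a graph~\cite{BHN,Oxley}. A different spanning
tree changes them by a unimodular map. At each vertex of $\Gamma$, the outgoing steps and the incoming
steps have the same sum. The determinant of $d$ steps is $\pm1$ if the other edges form a spanning
tree, and it is $0$ otherwise. Hence $Z=\Psi_\Gamma$, and Lemma~\ref{lem:zon} gives the upper bound.
Once we prove equality for unfoldings, the remaining claims follow from Theorem~\ref{thm:runs} and
the concavity of $Z^{1/d}$.

We use induction on $m$, with the convention that $\R^0$ has volume one. The case $m=0$ is trivial.
By continuity we may assume that all lengths are positive. Let $T$ be an unfolding, and let $f$ be a
leaf edge of $T$ attached at the vertex $y$. We may orient $f$ away from $y$. Let $T'$ be the tree
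without $f$, and let $K$ be its hull.

If $f$ is a bridge of $\Gamma$, then $v_f=0$, the tree $T'$ is an unfolding of $\Gamma/f$, and
$\Psi_\Gamma=\Psi_{\Gamma/f}$. If $f$ is a loop, then $v_f$ is a basis vector, and $K$ is parallel to
the span of the other basis vectors. Here $T'$ is an unfolding of $\Gamma-f$, the hull is a pyramid
over $K$, and $\Psi_\Gamma=t_f\Psi_{\Gamma-f}$. Both cases follow by induction.

Otherwise $T'$ is an unfolding of both $\Gamma/f$ and $\Gamma-f$. The steps other than $v_f$ are the
steps of $\Gamma/f$, and their images modulo $v_f$ are the steps of $\Gamma-f$. By induction, $K$ has
dimension $d$ and
\[
d!\vol K=\Psi_{\Gamma/f},\qquad (d-1)!\,|v_f|\vol_{d-1}(K|v_f^\perp)=\Psi_{\Gamma-f}.
\]
Since $\Psi_\Gamma=\Psi_{\Gamma/f}+t_f\Psi_{\Gamma-f}$, it remains to show equality in
Lemma~\ref{lem:leaf}. The next lemma does this and completes the proof.

\begin{lemma}\label{lem:facet}
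Let $\ell$ be a linear functional with $\ell(v_f)>0$. Let $X$ be the set of vertices of $T'$ at which
$\ell$ is largest. If $y\notin X$, then $X$ spans an affine space of dimension at most $d-2$.
\end{lemma}

\begin{proof}
Let $f$ run from $u$ to $w$ in $\Gamma$. The \emph{copies} of a vertex $z$ of $\Gamma$ are the
vertices of $T'$ that are identified to $z$. Write $p_x$ for the position of a vertex $x$ of $T'$,
and put
\[
\delta(x)=\sum_{x'\sim x}\frac{p_{x'}-p_x}{t_{xx'}} .
\]
This is the sum of the outgoing steps at $x$ minus the sum of the incoming steps. Summing over the
copies of $z$ gives
\begin{equation}\label{eq:balance}
\sum_{x\text{ copy of }z}\delta(x)=
\begin{cases}0&\text{if }z\ne u,w,\\ v_f&\text{if }z=w.\end{cases}
\end{equation}
For $x\in X$ we have $\ell(\delta(x))\le0$, with equality only if all neighbours of $x$ lie in $X$.
So some copy of $w$ lies outside $X$. The copy $y$ of $u$ also lies outside $X$.

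Let $Y$ be the set of vertices of $\Gamma$ whose copies all lie in $X$. Then $u,w\notin Y$. The tree
$T'$ has $m=d+N-1$ vertices, and at least $N-|Y|$ of them lie outside $X$. Hence
$|X|\le d-1+|Y|$.

For $z\in Y$, equation~\eqref{eq:balance} forces all neighbours of all copies of $z$ to lie in $X$.
So~\eqref{eq:balance} is an affine dependence among the points of $X$. Its coefficients are obtained
by applying the weighted Laplacian of $T'$ to the indicator function of the copies of $z$. The kernel
of this Laplacian consists of the constants, and no nontrivial combination of these indicators is
constant, because they all vanish at $y$. So the $|Y|$ dependences are linearly independent. The
dimension of the affine span of $X$ is therefore at most $|X|-1-|Y|\le d-2$.
\end{proof}

\section{Prisms and dodecahedra}\label{sec:dodeca}

By Theorem~\ref{thm:runs}, to prove Theorem~\ref{thm:main} we only need to find $c$ for each row of
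Table~\ref{tab:main}.

The parallelepiped belongs to the graph with three loops, so $c=1/(6\cdot27)$. The hexagonal prism
belongs to three parallel edges and one loop. Here $\Psi=t_4(t_1t_2+t_2t_3+t_3t_1)$, whose maximum is
$\frac4{81}$, so $c=\frac2{243}$.

For the dodecahedra, name the six steps
\[
p=u_1,\quad p'=u_3,\quad q=u_2,\quad q'=u_1+u_2+u_3,\quad r=u_1+u_2,\quad r'=u_2+u_3 .
\]
The relations $p+q=r$, $q+p'=r'$, $p+r'=q'$ and $r+p'=q'$ are the balance conditions at the four
vertices of a suitably oriented $K_4$. This graph has $16$ spanning trees, so
$c=16/(6\cdot6^3)=\frac1{81}$. For $n=6k+1$ the largest hull of the centres has volume exactly
$\frac83k^3$.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
We approximate the curve by inscribed polygons. By Remark~\ref{rem:path} and compactness, it suffices
to exclude a skeleton $T$ that is a path and has $V_T(t)=\frac2{27}$ for some $t$ with $|t|=1$. Such a
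skeleton would have $Z(t)=\frac2{27}$ and no loss. If one length is zero, then by symmetry $Z$ is at
most the maximum of $4s^3+4s^2(1-4s)$, which is $\frac{16}{243}<\frac2{27}$. So all lengths are
positive, and by Lemma~\ref{lem:clash} there is no clash. Consider the relations
\[
p+p'+q-q'=0,\qquad q+q'-r-r'=0,\qquad p-p'-r+r'=0 .
\]
Each of the pairs $\{p,p'\}$, $\{q,q'\}$ and $\{r,r'\}$ has equal signs in one relation and opposite
signs in another. By the parity rule, an odd number of edges lies between the two members of each
pair. So they occupy positions of the same parity in the path. This is impossible, because exactly
three of the six positions are odd.
\end{proof}

\section{The truncated octahedron}\label{sec:kelvin}

Throughout this section $\{i,j,k\}=\{1,2,3\}$ whenever these three indices occur together. Put
\[
p_k=u_k,\qquad p_4=u_1+u_2+u_3,\qquad q_k=p_4-p_k .
\]
After a linear map, $p_1,\dots,p_4$ are the diagonals of a cube and $q_1,q_2,q_3$ are its axes. The
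symmetries of the cube permute the diagonals arbitrarily, up to sign. Those that fix $p_4$ permute
the indices $1,2,3$. We use the names of the steps for the edges as well.

Let $a_1,\dots,a_4$ be the lengths of the diagonals, let $b_1,b_2,b_3$ be the lengths of the axes,
and put $A=a_1+\dots+a_4$. The three axes have determinant $\pm2$. All other nonzero determinants are
$\pm1$. With $e_2(x,y,z)=xy+yz+zx$, we have
\begin{align*}
Z_{p_4}&=e_2(a_1+b_1,\ a_2+b_2,\ a_3+b_3),\\
Z_{p_k}&=e_2(a_4+b_k,\ a_i+b_j,\ a_j+b_i),\\
Z_{q_k}&=(a_i+a_j)(a_k+a_4)+A(b_i+b_j)+2b_ib_j .
\end{align*}
We must show that the maximum of $V_T(t)$ for $|t|=1$ is
\[
z=\frac{1+\sqrt2}{27}.
\]

Suppose first that $a_4=0$. By symmetry $Z$ is largest when $a_k=(1-x)/3$ and $b_k=x/3$ for some $x$,
and there $Z=(1+3x-2x^3)/27$. The maximum is $z$. It is attained at the point $t^*$ with
\[
a_k=a:=\frac{2-\sqrt2}{6},\qquad b_k=b:=\frac{\sqrt2}{6},\qquad a_4=0 .
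\]

\subsection*{Construction}
Take the path
\begin{equation}\label{eq:path}
p_2,\ q_1,\ p_3,\ q_2,\ p_1,\ q_3
\end{equation}
with all edges pointing forward and with the lengths $t^*$. Let $x_0,\dots,x_6$ be its vertices and
$w_1,\dots,w_6$ its edge vectors. The vector $x_6-x_0$ is parallel to $p_4$, and the projection of the
path along $p_4$ is a convex hexagon. So the tetrahedra $\conv\{x_0,x_{g-1},x_g,x_6\}$ with
$2\le g\le5$ have disjoint interiors. Six times the volume of such a tetrahedron is the absolute value
of the sum of $\det(w_f,w_g,w_h)$ over $f<g<h$, with $g$ fixed. The six directions follow each other
around the boundary of the triangle $u_2u_3u_1$, so none of these determinants is negative. Hence
$V_T(t^*)\ge Z(t^*)=z$.

\subsection*{Upper bound}
With all seven steps the maximum of $Z$ is about $0.0922$, while $z=0.0894\ldots$. We show that the
loss always makes up the difference. Suppose that the maximum $W$ of $V_T(t)$ over all $T$ and all
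$|t|=1$ is larger than $z$, and fix a maximiser $(T,t)$. All four diagonals have positive length,
since otherwise $Z\le z$. All three axes have positive length, since otherwise only the steps of a
dodecahedron remain and $Z\le\frac2{27}$. We may assume that $a_4$ is the smallest of the four
diagonal lengths. Let $\mu$ be the second smallest, and put
\[
\kappa=3z=0.268245\ldots,\qquad m_a=\min_{i<j\le3}a_ia_j,\qquad m_b=\min_{i<j}b_ib_j .
\]

\emph{The lengths.} If we shorten an edge $e$ by $h$, then $V_T$ is at most $W(1-h)^3$. If
$\Lambda_T\ge\sigma t_e$ for all values of $t_e$, then by Lemma~\ref{lem:mono} the same change lowers
$V_T$ by at most $(Z_e-\sigma)h$. Letting $h\to0$ gives
\begin{equation}\label{eq:kkt}
Z_e(t)-\sigma\ge3W>\kappa .
\end{equation}
We can always take $\sigma=0$. For a diagonal of length $s$ we have $Z_e\le(1-s)^2/3$, so all four
diagonals are shorter than $0.103$. For an axis,
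\[
\kappa<Z_{q_k}\le\frac{A^2}4+A(b_i+b_j)+\frac{(b_i+b_j)^2}2=\frac{(1-b_k)^2}2-\frac{A^2}4 .
\]
By the Cauchy--Schwarz inequality,
\[
1-b_k>\sqrt{2\kappa+A^2/2}\ge\frac{2\kappa+A/6}{\sqrt{2\kappa+1/18}} .
\]
Thus $b_k<U:=0.303-0.216A$. Since the three $b_k$ have sum $1-A$ and $A<0.412$, we get
$b_k>1-A-2U>0.15$. From $(U-b_i)(U-b_j)>0$ and $A^2\ge\frac23A-\frac19$ we obtain
\begin{equation}\label{eq:mb}
m_b>U(1-A-2U)>0.105-0.176A .
\end{equation}
As $A<2\mu+0.206$, this gives $m_b>0.068-0.352\mu$. Separating the terms of $Z$ that contain the
diagonal of length $\mu$, we find
\[
\Lambda_T(t)<Z(t)-z\le z(1-\mu)^3+\frac{\mu(1-\mu)^2}3-z\le0.0651\mu-0.37\mu^2<\mu m_b .
\]
By Lemma~\ref{lem:clash}, there is no clash in which both flows are at least $\mu m_b$.

\emph{The shape.} Contract $p_4$. We show that the remaining tree is the path~\eqref{eq:path}, up to
symmetry. Consider the two quadruples $\{p_i,p_j,q_j,q_k\}$ and $\{p_i,p_j,q_i,q_j\}$, with relations
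\[
p_i+p_j-q_k=0,\qquad p_i+q_i-p_j-q_j=0 .
\]
In both, the flows through $p_i$ and $p_j$ are at least $\mu m_b$. The signs of $p_i$ and $p_j$ agree
in one relation and differ in the other. If these edges shared a vertex, they would clash in one of
the two quadruples. So no two of $p_1,p_2,p_3$ share a vertex.

Next consider the relations
\[
R_i:\qquad 2p_i+q_i-q_j-q_k=0 .
\]
The flow through $p_i$ is $2b_1b_2b_3>0.3\,m_b$, and the other flows are at least $\mu m_b$. So these
quadruples have no clash. The signs of $q_j$ and $q_k$ agree in $R_i$ and differ in $R_j$ and $R_k$.
By the parity rule, the diagonals between $q_j$ and $q_k$ are either $p_i$ alone, or $p_j$ and $p_k$.
If $q_i$ is not between $q_j$ and $q_k$, the second case is impossible, since $p_j$ and $p_k$ would
share a vertex. Then $p_i$ is the only edge between $q_j$ and $q_k$.

Suppose that no axis lies between the other two. Then $p_3$ separates $q_1$ from $q_2$, so it also
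separates $q_3$ from one of them. This contradicts the last paragraph. Hence we may assume that $q_2$
lies between $q_1$ and $q_3$, and then $q_1,p_3,q_2,p_1,q_3$ is a path. The edge $p_2$ meets neither
$p_3$ nor $p_1$, so it is attached at an end. After exchanging the indices $1$ and $3$ if necessary,
we get the order~\eqref{eq:path}. Any two consecutive edges have opposite signs in some $R_i$ and do
not clash. So all six edges point the same way along the path.

\emph{The fourth diagonal.} Now restore $p_4$, and consider the relations
\[
q_1+q_2+q_3-2p_4=0,\qquad p_1+p_2+p_3-p_4=0 .
\]
The edge $p_4$ cannot lie both between $q_1,q_2$ and between $q_2,q_3$. A pair that it does not
separate clashes in the first quadruple, with flows at least $a_4m_b$. In the same way, $p_2,p_3$ or
$p_3,p_1$ clash in the second quadruple, with flows at least $a_4m_a$. Apply the second part of
Lemma~\ref{lem:clash} to the first clash, taking the third axis as $e$. Then apply the first part to
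the second clash, whose flows do not involve any axis. We obtain
\[
\Lambda_T\ge a_4(m_a+m_b),
\]
and this holds for every value of $a_4$. Write $y=a_4$ for the value at the maximiser. Since
$\frac13-\kappa=a^2+b^2$, inequality~\eqref{eq:kkt} gives
\begin{equation}\label{eq:upper}
m_a+m_b<\frac{(1-y)^2}3-\kappa=a^2+b^2-\frac23y+\frac13y^2 .
\end{equation}
The right side is less than $0.0651-0.632y$. By~\eqref{eq:mb} and $A<0.309+y$, the left side is
larger than $0.0506-0.176y$. Hence $y<0.032$.

\emph{Comparison with $t^*$.} For each edge $e\ne p_4$ we have $Z_e(t)>\kappa=Z_e(t^*)$. Since
$\sqrt{Z_e}$ is concave, it follows that $\nabla Z_e(t^*)\cdot(t-t^*)>0$. Put $\alpha_k=a_k-a$ and
$\beta_k=b_k-b$. These six numbers have sum $-y$. Using this, and writing
$\theta=a/(a+2b)=3-2\sqrt2$, the six inequalities become
\[
\alpha_k<\theta(\beta_k+y),\qquad \beta_k<\theta(\alpha_k+y+2\beta_i+2\beta_j).
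\]
The largest $\beta_k$ therefore satisfies $(1-4\theta-\theta^2)\beta_k<\theta(1+\theta)y$, which says
that $\beta_k<3by$. It follows that all $\alpha_k<3ay$. With $\rho=1+3y$ we have shown that
\[
a_k<\rho a,\qquad b_k<\rho b\qquad(k=1,2,3).
\]
The six differences $\rho a-a_k$ and $\rho b-b_k$ are positive and have sum $\rho-(1-y)=4y$. Since
$a<b$, expanding the two products gives
\[
m_a+m_b\ge\rho^2(a^2+b^2)-4\rho by .
\]
This exceeds the right side of~\eqref{eq:upper} by
\[
\Bigl(2-\frac{4\sqrt2}3\Bigr)y-\Bigl(3\sqrt2-\frac53\Bigr)y^2>0.114y-2.58y^2 ,
\]
which is positive for $0<y<0.032$. This contradiction shows that $W=z$. Hence $c=z/6$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Open problems}

\begin{itemize}
\item Find a closed formula for $M_H(n)$ when $H$ is the rhombic dodecahedron. Theorem~\ref{thm:runs}
reduces this to finitely many skeletons, but we have determined only the leading term.
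\item Determine $c$ for the root lattices $A_d$ with $d\ge4$. The cases $d=2$ and $d=3$ are the
hexagon and the rhombic dodecahedron. By planar duality, Theorem~\ref{thm:graph} covers every set of
roots that forms a connected planar graph, but it does not cover the full root system for $d\ge4$.
\item Decide whether the helix has the largest hull among all connected sets of given Euclidean length
in $\R^3$. By Theorem~\ref{thm:branch}, any argument that replaces trees by curves must use a
property of the Euclidean norm.
\end{itemize}

\end{document}
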